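\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tr}{\operatorname{tr}}

\title{An elementary proof of the nondegeneracy of $\aff(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dufour and Zung that a formal or analytic
Poisson structure with linear part $\aff(n)$ is linearizable. The proof uses neither
the Levi decomposition of Poisson structures nor Conn's theorem. It makes one
function, the Pfaffian, homogeneous, and then obtains a Liouville vector field from
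an explicit formula.

\medskip\noindent
{\bf Une preuve \'el\'ementaire de la non-d\'eg\'en\'erescence de $\aff(n)$.}
Nous red\'emontrons le th\'eor\`eme de lin\'earisation de Dufour et Zung sans
d\'ecomposition de Levi ni th\'eor\`eme de Conn. Une fois le pfaffien rendu
homog\`ene, une formule explicite fournit un champ de Liouville.
\end{abstract}

\section{Introduction}

Let $\Pi^{(1)}$ be the linear Poisson structure on the dual of a Lie algebra $\g$. In
Weinstein's terminology \cite{We}, $\g$ is formally (analytically) nondegenerate when
each formal (analytic) Poisson structure $\Pi=\Pi^{(1)}+(\text{higher order terms})$
can be turned into $\Pi^{(1)}$ by a formal (local analytic) change of coordinates. The
classical examples are $\aff(1)$ \cite{Ar} and the semisimple algebras \cite{We,Co}.
The purpose of this Note is to give a simpler proof of the following result.

\begin{theorem}[Dufour and Zung \cite{DZ}]\label{main}
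Let $\K$ be $\mathbb R$ or $\mathbb C$, and let $n\geq 1$. Then
$\aff(n,\K)=\gl(n,\K)\ltimes\K^n$ is nondegenerate, both formally and analytically.
\end{theorem}

The proof in \cite{DZ}, like the account in \cite{FM}, starts from the Levi
decomposition of Poisson structures. In the analytic case this is a theorem of Zung
\cite{Zu}, which contains Conn's theorem \cite{Co} and is proved by a rapidly
convergent iteration. It is followed by an equivariant linearization with parameters,
a study of the Casimir functions of $\gl(n)$, a Hartogs extension and the path method.
Bordemann, Makhlouf and Petit \cite{BMP} obtained the formal case independently, by
showing that $H^2(\g,S\g)=0$ with the Hochschild--Serre theorem. We know of no earlier
proof of the analytic case for all $n$ that avoids the Levi decomposition.

We normalize a single function instead of a family of brackets. No estimates and no
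cohomology computations are needed, and the formal and analytic cases are treated
together. Let $\cO$ be the ring of formal, or of convergent, power series over $\K$ in
finitely many variables $z_i$, and let $\m$ be its maximal ideal. Put
$\partial_i=\partial/\partial z_i$ and $E=\sum z_i\partial_i$. A vector field is
\emph{Euler-like} if it differs from $E$ by a field with coefficients in $\m^2$.
Besides linear algebra and calculus, we use three textbook facts.

\begin{itemize}
\item \emph{Complete reducibility.} In a finite-dimensional rational representation of
$GL(n,\K)$, every invariant subspace has an invariant complement.
\item \emph{Krull's theorem} \cite[Ch.~10]{AM}. Every ideal $I$ of the Noetherian local
ring $\cO$ satisfies $I=\bigcap_k(I+\m^k)$.
\item \emph{Poincar\'e's theorem} \cite[Ch.~5]{Ar}, in the case where all eigenvalues
are $1$. An Euler-like vector field equals $\sum w_i\,\partial/\partial w_i$ in
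suitable coordinates $w_i\in z_i+\m^2$. (These are unique, hence real if the field is
real.)
\end{itemize}

Several ideas below have precedents. Normalizing the degeneracy locus first is Arnold's
method in dimension two \cite{Ar}. In higher dimensions it is used by Pym \cite{Py} for
log symplectic forms, and a Pfaffian criterion for a different class, vertical
structures with four-dimensional fibres, is given by Bahayou \cite{Ba}.
Lemma~\ref{jets} is similar in spirit to the rigidity of reductive linear free divisors
\cite{To}. Making a function homogeneous by means of a vector field goes back to Saito
\cite{Sa1}, and Lemma~\ref{nopole} is a known property of his logarithmic forms
(cf.\ \cite{Sa2,Py}), which we reprove. Linearization through an Euler-like Liouville
field is also a known device \cite{Br,Me}. Our contribution is to show that these
means are enough for Theorem~\ref{main}.

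Section 2 makes the Pfaffian of $\Pi$ homogeneous. Section 3 constructs the Liouville
field and proves Theorem~\ref{main}. Section 4 records two by-products of the argument.

\section{Normalization of the Pfaffian for $\aff(n)$}

Let $\g=\aff(n,\K)$, of dimension $2N$ with $N=n(n+1)/2$, and let $z_1,\dots,z_{2N}$ be
linear coordinates on $\g^*$. A tensor is called \emph{regular} if its coefficients lie
in $\cO$. Let $\Pi=\Pi^{(1)}+\cdots$ be a regular Poisson structure. All our changes of
coordinates have the form $w_i\in z_i+\m^2$, so they do not affect the lowest order
part of any tensor.

Let $P$ be the Pfaffian of the matrix $(\{z_i,z_j\})$, so that
$\Pi^N=N!\,P\,\partial_1\wedge\dots\wedge\partial_{2N}$. We regard $P$ as a fixed
function, and do not recompute it when the coordinates change. We have
$P\in P_0+\m^{N+1}$, where $P_0$, the Pfaffian of $\Pi^{(1)}$, is a homogeneous
polynomial of degree $N$. Every Hamiltonian vector field $X$ of $\Pi$ preserves
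$\Pi^N$, which means that
\begin{equation}\label{tangent}
X(P)=hP,
\end{equation}
where $h\in\cO$ is the divergence of $X$ in the initial coordinates.

Write a point of $\g^*$ as $z=(x,y)$, with $x$ an $n\times n$ matrix and $y$ a row
vector; its value on $(A,v)\in\g$ is $\tr(xA)+yv$. The coadjoint action of
$g\in GL(n,\K)$, written on the right, is
\[
(x,y)\cdot g=(g^{-1}xg,\;yg).
\]
This linear map preserves $\Pi^{(1)}$ and has determinant $\det g$. The infinitesimal
generator $L_A$ of $A\in\gl(n)$ is the Hamiltonian vector field of the linear function
$A$ for $\Pi^{(1)}$, and its divergence is $\tr A$. We call a polynomial $R$
\emph{semi-invariant} if $R(z\cdot g)=\det(g)R(z)$ for all $g$, or equivalently if
$L_AR=\tr(A)R$ for all $A$.

\begin{lemma}\label{linear}
The polynomial $P_0$ is nonzero, squarefree and semi-invariant, and it divides every
semi-invariant polynomial.
\end{lemma}

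{\sl Proof.} Let $M=M(x,y)$ be the matrix with rows $y,yx,\dots,yx^{n-1}$. Then
$\Delta=\det M$ is homogeneous of degree $N$. On the subspace where
$x=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ it equals
$y_1\cdots y_n\prod_{i<j}(\lambda_j-\lambda_i)$. A repeated factor of $\Delta$, being
homogeneous, would restrict to a repeated factor of this product. So $\Delta$ is
nonzero and squarefree.

By the Cayley--Hamilton theorem, $Mx=C(x)M$, where $C(x)$ is the companion matrix of
the characteristic polynomial of $x$. Also $y=eM$ with $e=(1,0,\dots,0)$. Thus
$(x,y)=(C(x),e)\cdot M$ wherever $\Delta\neq0$, and every semi-invariant $R$ satisfies
\[
R(x,y)=\Delta(x,y)\,R(C(x),e).
\]
Hence $\Delta$ divides $R$. The invariance of $\Pi^{(1)}$ shows that $P_0$ is
semi-invariant, so by comparing degrees we get $P_0=c\Delta$ with $c\in\K$.

It remains to check the well-known fact that $c\neq0$. At the point $(x,y)$, the tensor
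$\Pi^{(1)}$ is the skew form on $\g$ given by
\[
\big((A,v),(A',v')\big)\longmapsto \tr\big(([x,A]-vy)A'\big)+yAv'.
\]
Suppose that $M$ is invertible and that $(A,v)$ is in the kernel, that is, $[x,A]=vy$
and $yA=0$. Then $yx^kv=\tr(x^k[x,A])=0$ for all $k$, so $Mv=0$ and $v=0$. Now $A$
commutes with $x$, so $yx^kA=yAx^k=0$, whence $MA=0$ and $A=0$. Therefore
$P_0(x,y)\neq0$. $\square$

\begin{lemma}\label{jets}
For every $k>N$ there are coordinates $w$ such that $P-P_0(w)\in\m^k$.
\end{lemma}

{\sl Proof.} This holds for $k=N+1$. Assume it for some $k$, and call the corresponding
coordinates $z$ again. Then $P\equiv P_0+R$ modulo $\m^{k+1}$, where $R$ belongs to the
space $S_k$ of homogeneous polynomials of degree $k$.

Let $J$ be the polynomial ideal generated by the $\partial_iP_0$. It contains $P_0$ by
Euler's identity, and it is stable under $GL(n,\K)$ because $P_0$ is semi-invariant.
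For $A\in\gl(n)$, apply (\ref{tangent}) to the Hamiltonian vector field $X$ of the
linear function $A$ for $\Pi$. The linear part of $X$ is $L_A$, and $h(0)=\tr A$. So
$L_AR-\tr(A)R$ is the part of degree $k$ of $hP_0-X(P_0)$, and consequently
\begin{equation}\label{modJ}
L_AR-\tr(A)R\in J .
\end{equation}
Choose an invariant decomposition $S_k=(J\cap S_k)\oplus W$, and let $R'$ be the
component of $R$ in $W$. By (\ref{modJ}), $R'$ is semi-invariant. By Lemma~\ref{linear}
it is a multiple of $P_0$, so it lies in $J\cap W=0$.

Thus $R=\sum Y_i\,\partial_iP_0$, with $Y_i$ homogeneous of degree $k-N+1\geq2$. For
$w_i=z_i+Y_i$, Taylor's formula gives $P_0(w)\equiv P_0+R\equiv P$ modulo $\m^{k+1}$.
$\square$

\medskip
We do not need the successive changes of coordinates to converge. The reason is that
homogeneity of $P$ can be expressed by an equation which is linear over $\cO$.

\begin{lemma}\label{homogeneous}
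There are coordinates $w$ such that $P=P_0(w)$.
\end{lemma}

{\sl Proof.} Let $I\subset\cO$ be the ideal of all $U(P)$, where $U$ runs over the
vector fields with coefficients in $\m^2$. Given $k>N$, let
$V_k=\sum w_i\,\partial/\partial w_i$ in the coordinates of Lemma~\ref{jets}. This
field is Euler-like, and $V_k(P)-NP\in\m^k$. Hence $NP-E(P)\in I+\m^k$ for every $k$.
By Krull's theorem $NP-E(P)\in I$. In other words, some regular Euler-like field $V$
satisfies $V(P)=NP$. In the coordinates given for $V$ by Poincar\'e's theorem, $P$ is
homogeneous of degree $N$, so it equals its lowest order part $P_0$. $\square$

\section{Linearization for $\aff(n)$}

From now on $z$ denotes the coordinates of Lemma~\ref{homogeneous}. Thus $P=P_0$ is a
squarefree homogeneous polynomial. We compute with tensors whose coefficients lie in
$\cO[1/P]$.

Define $\Pi^\sharp$ by $\Pi^\sharp(df)=\{f,\cdot\}$, and let $\omega$ be the $2$-form
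inverse to $\Pi$, with the convention $\Pi^\sharp(i_X\omega)=X$. It is closed, by the
Jacobi identity. The entries of the inverse of a skew matrix of size $2N$ are, up to
sign, Pfaffians of submatrices of size $2N-2$ divided by the full Pfaffian. So $P\omega$
is regular, with coefficients in $\m^{N-1}$, and its lowest order part is $P_0\omega_1$,
where $\omega_1$ is the inverse of $\Pi^{(1)}$. These statements hold in the initial
coordinates, and therefore in the present ones.

\begin{lemma}\label{primitive}
There is a $1$-form $\alpha$ such that $d\alpha=\omega$ and $P\alpha$ is regular, with
lowest order part $P\,i_E\omega_1$.
\end{lemma}

{\sl Proof.} Expand $P\omega=\sum_{k\geq1}\beta_k$, where the coefficients of $\beta_k$
are homogeneous of degree $N+k-2$. Put $\omega_k=\beta_k/P$, which agrees with the
notation above for $k=1$. Since $P$ is homogeneous, we have $\cL_E\omega_k=k\omega_k$,
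and the equation $d\omega=0$ splits by degree into the equations $d\omega_k=0$.
Cartan's formula then gives $d(i_E\omega_k)=k\omega_k$. So we may take
\begin{equation}\label{alpha}
\alpha=\frac1P\; i_E\sum_{k\geq1}\frac{\beta_k}{k}\,.
\end{equation}
In the analytic case the series converges, because its Taylor coefficients are no larger
in absolute value than those of $P\omega$. $\square$

\begin{lemma}\label{nopole}
If $\alpha$ is a $1$-form such that $P\alpha$ and $P\,d\alpha$ are regular, then the
vector field $\Pi^\sharp\alpha$ is regular.
\end{lemma}

{\sl Proof.} Put $a=P\alpha=\sum a_i\,dz_i$. Then $dP\wedge a=P\,(da-P\,d\alpha)$ is
divisible by $P$. By (\ref{tangent}), so is $\Pi^\sharp(dP)$, whose components are the
$\{P,z_j\}$. Contracting $dP\wedge a$ with $\partial_i$ and applying $\Pi^\sharp$, we
obtain
\[
(\partial_iP)\,\Pi^\sharp a\;\equiv\;a_i\,\Pi^\sharp(dP)\;\equiv\;0\pmod P
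\qquad\text{for all } i.
\]
Let $f$ be a coefficient of $\Pi^\sharp a$, and let $f_k$ be its homogeneous part of
degree $k$. As $P$ is homogeneous, it divides all the polynomials $f_k\,\partial_iP$. As
$P$ is squarefree, none of its irreducible factors divides all the $\partial_iP$. Hence
$P$ divides every $f_k$, and $f\in P\cO$ by Krull's theorem. So
$\Pi^\sharp\alpha=P^{-1}\Pi^\sharp a$ is regular. $\square$

\medskip
{\it Proof of Theorem \ref{main}.} Let $Z=\Pi^\sharp\alpha$, with $\alpha$ given by
(\ref{alpha}). By Lemma~\ref{nopole}, $Z$ is regular. The lowest order part of
$PZ=\Pi^\sharp(P\alpha)$ is $(\Pi^{(1)})^\sharp(P\,i_E\omega_1)=PE$, so $Z$ is
Euler-like. From $i_Z\omega=\alpha$ we get $\cL_Z\omega=d\alpha=\omega$, that is,
$\cL_Z\Pi=-\Pi$.

By Poincar\'e's theorem we may choose coordinates in which $Z=E$. The operator $\cL_E$
multiplies a bivector field with homogeneous coefficients of degree $k$ by $k-2$. So
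$\cL_E\Pi=-\Pi$ forces $\Pi=\Pi^{(1)}$ in these coordinates. $\square$

\section{Nondegeneracy of products of affine algebras}

The same argument applies to direct products. The case where all the factors are
$\aff(1)$ is due to Dufour and Molinier \cite{DM}.

\begin{theorem}
Every product $\aff(n_1,\K)\times\dots\times\aff(n_r,\K)$ is formally and analytically
nondegenerate.
\end{theorem}

{\sl Proof.} Replace $GL(n,\K)$ by $\prod GL(n_j,\K)$, for which complete reducibility
still holds, and replace $\det g$ by $\prod\det g_j$. Now $P_0$ is the product of the
Pfaffians of the factors, which depend on disjoint sets of variables. So it is nonzero,
squarefree and semi-invariant. By Lemma~\ref{linear}, with the other variables as
parameters, a semi-invariant polynomial is divisible by each of these Pfaffians, hence
by $P_0$. Thus Lemma~\ref{linear} holds for the product, and the rest of the proof is
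unchanged. $\square$

\medskip
{\it Remark.} Let $\g$ be any Lie algebra of dimension $2N$ whose Pfaffian $P_0$ is
nonzero and squarefree. Then an analytic Poisson structure with linear part $\g$ is
analytically linearizable as soon as it is formally linearizable. Indeed, in formal
linearizing coordinates $w$ tangent to the identity we have
$P=uP_0(w)=P_0(u^{1/N}w)$, where $u$ is a Jacobian with $u(0)=1$. Truncating $u^{1/N}w$
gives the conclusion of Lemma~\ref{jets}. Lemma~\ref{homogeneous} and Section 3 use
nothing more about $\g$.

\end{document}
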